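# Robustness of spatial preferential attachment networks on the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial preferential attachment network with power-law exponent $\tau$ and spatial decay exponent $\delta$ is known to be robust if $\tau<2+\frac1\delta$ and non-robust if $\tau>2+\frac1\delta$. We study the line $\tau=2+\frac1\delta$. For affine or concave attachment rules the network is robust on this line, in every dimension and for every regularly varying profile, which completes the phase diagram for these rules. For other rules robustness can fail there, and we give a criterion in terms of one explicit series. For affine rules and power-law profiles we show that the percolation threshold vanishes linearly at the line, and that on the line the giant component has density $\exp(-\Theta(1/p))$. We also prove the conjectured sharp lower bound for typical distances when $\tau<2+\frac1\delta$.

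*MSC classification:* Primary 05C80; Secondary 60K35, 60C05.

*Keywords:* Spatial network, preferential attachment, robustness, giant component, critical case, typical distance, maximal inequality.

## 1. Motivation

A network is *robust* if it keeps a component of macroscopic size when each vertex is retained with a probability $p>0$, however small. In preferential attachment networks without geometry, robustness is lost as the power-law exponent $\tau$ of the degrees passes the value three. These networks are locally tree-like, while many real networks have dense local clusters. Jacob and Mörters [9] obtained clustering by placing the vertices in a $d$-dimensional torus and letting connection probabilities decay like the distance to the power $-\delta d$.

Geometry moves the robustness transition. Jacob and Mörters [10] proved robustness for $\tau<2+\frac1\delta$. They proved non-robustness for $\tau>3$ and, if $d=1$, for $\tau>2+\frac1{\delta-1}$, and conjectured that $2+\frac1\delta$ is the true boundary. Gracar, Lüchtrath and Mörters [6] established this boundary in a simplified model, where degrees are replaced by a function of age. Recently Gracar and Mönch [7] proved the conjecture for the original model. The line $\tau=2+\frac1\delta$ is left open in all three papers. In [6] the answer on the line is expected to depend on the precise connection kernel and profile.

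The present paper investigates this line. The proof of robustness in [10] joins two hubs through a common young neighbour. On the critical line the number of such neighbours no longer grows polynomially, and for some profiles its expectation stays bounded. We use instead the whole cluster of retained descendants of a hub. For affine rules this cluster exceeds the degree by a polynomial factor, for every $p>0$.

For the converse bounds we must control the positive correlations between the degrees along a path. In [7, 10] this is done with the BK inequality, after inserting into the path vertices which need not be retained. We prove a joint moment bound for the degrees of well-separated vertices, based on the Hardy–Littlewood maximal inequality. Every step of a path then carries a factor $p$, and this leads to matching bounds.

## 2. The spatial preferential attachment model

We use the rescaled form of the model, see [10, Section 4]. Let $\mathbb T_t$ be the $d$-dimensional torus of volume $t$, with distance written $|x-y|$. Let $\mathcal X$ be a Poisson process of unit intensity on $\mathbb T_t\times(0,1]$. A point $\mathbf x=(x,s)$ is a vertex with position $x$ and birth time $s$. Each pair of vertices carries an independent mark $V(\mathbf x,\mathbf y)$, uniform on $[0,1]$.

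The graph $G^t$ is built in order of birth. A vertex $\mathbf y=(y,u)$ is joined to an older vertex $\mathbf x=(x,s)$ if and only if
$$V(\mathbf x,\mathbf y)\le\varphi\Big(\frac{u\,|x-y|^d}{f(Z(\mathbf x,u-))}\Big).\tag{1}$$
Here the *indegree* $Z(\mathbf x,u)$ counts the younger neighbours of $\mathbf x$ born by time $u$. We always assume the following.

- The *attachment rule* $f:\mathbb N_0\to(0,\infty)$ is nondecreasing, and $f(k)/k\to\gamma\in(0,1)$.
- The *profile* $\varphi:[0,\infty)\to(0,1]$ is nonincreasing and regularly varying with index $-\delta<-1$, and $\int_{\mathbb R^d}\varphi(|x|^d)\,dx=1$.

The power-law exponent is $\tau=1+1/\gamma$, see [9]. The critical line is therefore
$$\gamma=\gamma_c:=\frac{\delta}{1+\delta}.$$

Rule (1) defines a graph on any finite marked set of points. By induction over birth times, enlarging the set preserves all edges. We refer to this as *monotonicity*.

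After constructing $G^t$, retain each vertex independently with probability $p$, and let $\mathcal C_t$ be a largest component of the retained graph. There is a *giant component* if
$$\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\mathbb P(|\mathcal C_t|\le\varepsilon t)=0,$$
and *no giant component* if $|\mathcal C_t|/t\to0$ in probability. The network is *robust* if there is a giant component for all $p>0$, and *non-robust* if there is no giant component for some $p>0$. We write $p_c$ for the infimum of the $p$ for which there is a giant component, with $\inf\emptyset=1$.

## 3. Statement of the main results

Put $\lambda=\delta(1-\gamma)$, so that $\gamma\ge\gamma_c$ if and only if $\gamma\ge\lambda$. Define
$$M=\sum_{n=0}^\infty\exp\Big(-\lambda\sum_{k=0}^{n-1}\frac1{f(k)}\Big)\in[1,\infty].$$
The terms of this series are $n^{-\lambda/\gamma+o(1)}$. It diverges for $\gamma>\gamma_c$ and converges for $\gamma<\gamma_c$.

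**Theorem 1.** *The following hold in every dimension.*

*(a) If $M=\infty$, the network is robust.*

*(b) If $M<\infty$, $f(k)\le\gamma k+O(1)$ and $\varphi(v)=O(v^{-\delta})$, the network is non-robust.*

*(c) Suppose $f(k)\ge\gamma k-O(1)$, as is the case for all affine and all concave rules. Then, for every profile, the network is robust if $\tau\le2+\frac1\delta$ and non-robust otherwise.*

The new content of Theorem 1 is the case $\gamma=\gamma_c$. The strict cases are due to [10] and [7], although our proofs cover them too. The next result describes the transition quantitatively.

**Theorem 2.** *Let $f(k)=\gamma k+\beta$ and $\varphi(v)\asymp1\wedge v^{-\delta}$. There are constants $0<c<C<\infty$, depending only on $d$, $\beta$ and $\varphi$, with the following properties.*

*(a) If $\frac12\le\gamma<\gamma_c$, then $c\,(\gamma_c-\gamma)\le p_c\le C\,(\gamma_c-\gamma)$.*

*(b) If $\gamma=\gamma_c$ and $p>0$ is small enough, then*
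$$\lim_{t\to\infty}\mathbb P\big(|\mathcal C_t|\ge e^{-C/p}\,t\big)=1\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\mathbb E|\mathcal C_t|}{t}\le e^{-c/p}.$$

Our path estimates also apply inside the robust phase.

**Theorem 3.** *Let $\gamma>\gamma_c$ and $\varepsilon>0$. The number of pairs of vertices whose graph distance in $G^t$ is at most*
$$(4-\varepsilon)\,\frac{\log\log t}{\log(\gamma/\lambda)}$$
*is $o(t^2)$ in probability.*

**Remark 4.** Some condition on $f$ is needed in Theorem 1(c). Let $\gamma=\gamma_c$, $\varphi(v)=O(v^{-\delta})$, and $f(k)=\gamma k(1-a/\log k)$ for large $k$, with $a>0$. The terms of $M$ are of order $n^{-1}(\log n)^{-a}$, so the network is robust if and only if $a\le1$. Thus $\tau$ and $\delta$ alone do not decide robustness.

We do not settle the case where $\gamma=\gamma_c$, $M<\infty$ and one of the other hypotheses of (b) fails. We also do not prove uniqueness of the giant component on the critical line.

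**Remark 5.** For affine $f$ and $\varphi(v)=1\wedge(\mathrm{const}\cdot v^{-\delta})$, Hirsch and Mönch [8, Theorem 2.1] proved that two uniformly chosen vertices of the giant component are, with high probability, within distance $(4+o(1))\log\log t/\log(\gamma/\lambda)$. Theorem 3 gives the matching lower bound, predicted in [10, Remark 3] and [8, Conjecture 5.2]. For age-based models the corresponding distance asymptotics are due to Gracar, Grauer and Mörters [5]. The order $\exp(-\Theta(1/p))$ in Theorem 2(b) is the one found by Riordan [14] for non-spatial preferential attachment with $\tau=3$.

## 4. The growth function and proof strategies

### Notation

Fix $b\ge1$, $\bar\gamma\in[\gamma,1)$ and $\bar\delta\in(1,\delta]$ such that
$$\frac{k+1}b\le f(k)\le\bar\gamma k+b,\qquad\varphi(v)\le C\psi(v),\quad\text{where }\psi(v):=1\wedge v^{-\bar\delta}.\tag2$$
Any $\bar\gamma>\gamma$ and $\bar\delta<\delta$ in these ranges can be used. Put $\bar\lambda=\bar\delta(1-\bar\gamma)$.

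Unless stated otherwise, constants $c,C$ depend only on $d,\varphi,b,\bar\gamma,\bar\delta$, and are uniform while $\bar\gamma$ stays away from one. Unnumbered constants may change from line to line. We write $\mathbb P_{\mathbf x_0,\dots,\mathbf x_n}$ for the law of the model with the indicated points added. Expected numbers of tuples of vertices are computed by the multivariate Mecke formula [11, Theorem 4.4].

### The growth function

Let
$$\Phi(z)=\int_0^z\frac{dy}{f(\lfloor y\rfloor)},\qquad D(r)=1+\Phi^{-1}(r).$$
A vertex born at time $s$ typically has degree of order $D(r)$ at time $se^r$. Lemma 15 in the appendix shows that, with $C_0=e^{2b^2}$,
$$e^{h/(2b)}\le\frac{D(r+h)}{D(r)}\le\min\{e^{bh},\,C_0e^{\bar\gamma h}\}\qquad(r,h\ge0),\tag3$$
$$M\asymp\int_0^\infty D(r)e^{-\lambda r}\,dr.\tag4$$
It also shows that $D(r)=e^{(\gamma+o(1))r}$, and that $D(r)\asymp e^{\gamma r}$ for affine $f$. For $\kappa\ge0$ and $\varepsilon\in[0,1)$ we set
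$$\Lambda(\kappa,\varepsilon)=\int_0^{\log(1/\varepsilon)}D(r)e^{-(\bar\lambda+\kappa)r}\,dr.$$

### 4.1. Robustness: strategy of proof

A vertex born at time $u$ attaches to a distant hub with probability roughly proportional to $u^{-\lambda}$. We therefore weight the descendants of a vertex by $u^{-\lambda}$ and call the total its *mass*. The mass satisfies a renewal inequality whose kernel has total weight of order $pM$.

If $pM$ is large, the mass grows polynomially with age, and we can join hubs in a hierarchy, as in [10]. The fact that clusters in preferential attachment graphs can be polynomially larger than degrees is known in the non-spatial setting, see [12, 13]. In Section 5 we prove the following.

**Proposition 6.** *There is a constant $C$ such that, whenever $pM\ge C$, we have $\mathbb P(|\mathcal C_t|\ge\vartheta t)\to1$ for some $\vartheta>0$. In the setting of Theorem 2(b) one can take $\vartheta=e^{-C/p}$.*

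### 4.2. Non-robustness: strategy of proof

Following [6, 7], we add all sufficiently short edges to the graph and consider paths without chords. Non-consecutive vertices of such a path are well separated. Our main estimate, Lemma 11, shows that the degrees of separated vertices decouple at the price of one constant per vertex. We then sum over paths using the skeleton decomposition of [6]. In Section 6 this gives the following.

**Proposition 7.** *There is a constant $c>0$ such that, if $\varepsilon\in(0,1)$ and $p\,(1+\Lambda(0,\varepsilon))\le c$, then*
$$\limsup_{t\to\infty}\frac{\mathbb E|\mathcal C_t|}t\le3\varepsilon^{(1-\bar\gamma)/2}.$$

*Proof of Theorem 1.* Part (a) follows from Proposition 6.

For (b), take $\bar\gamma=\gamma$ and $\bar\delta=\delta$. By (4) we have $1+\Lambda(0,\varepsilon)\le CM$ for all $\varepsilon$. Letting $\varepsilon\downarrow0$ in Proposition 7 shows that there is no giant component for $p\le c/M$.

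In (c) we have $\Phi(n)\le\gamma^{-1}\log n+O(1)$, so $M=\infty$ if $\gamma\ge\lambda$. If $\gamma<\lambda$, choose $\bar\gamma,\bar\delta$ with $\bar\gamma<\bar\lambda$. Then $\Lambda(0,0)<\infty$ by (3), and Proposition 7 gives non-robustness. ∎

*Proof of Theorem 2.* Take $\bar\gamma=\gamma$, $\bar\delta=\delta$ and $b=\max\{2,\beta,1/\beta\}$. All constants are then uniform in $\gamma\in[\frac12,\gamma_c]$. Proposition 6 and the previous proof give $c/M\le p_c\le C/M$. For $\gamma<\gamma_c$, (4) gives
$$1/M\asymp\lambda-\gamma=(1+\delta)(\gamma_c-\gamma),$$
which proves (a).

The lower bound in (b) is part of Proposition 6. If $\gamma=\gamma_c$, then $\Lambda(0,\varepsilon)\le C_0\log(1/\varepsilon)$. For small $p$ we may therefore apply Proposition 7 with $\varepsilon=e^{-c'/p}$ and a small constant $c'$. ∎

## 5. Proof of robustness

### 5.1. Good vertices

The constructions of Sections 5.1 and 5.2 involve only the vertices in a bounded ball. We carry them out in $\mathbb R^d$.

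Fix $L$ such that
$$C_0e^{-(1-\bar\gamma)L}\le2^{-d}.\tag5$$
In particular $e^L\ge2^d$. For $n\ge0$ let $s_n=e^{-nL}$ and $\ell_n=s_n^{-1/d}$. A vertex has *level* $n$ if it is born in $(s_n/2,s_n]$.

Let $\mathbf x=(x,s)$ have level $n$. Let $G(\mathbf x)$ be the graph built by rule (1) from $\mathbf x$ and the points of $\mathcal X$ in $B(x,\ell_n)\times(s,1]$. Let $T(\mathbf x)$ be the component of $\mathbf x$ in the subgraph of $G(\mathbf x)$ induced by $\mathbf x$ and the retained vertices. The *mass* of $\mathbf x$ is
$$\mathfrak m(\mathbf x)=\sum_{(w,u)\in T(\mathbf x)}(s_n/u)^\lambda\ \ge1.$$

We call $\mathbf x$ *steady* if its indegree in $G(\mathbf x)$ satisfies
$$f(Z(\mathbf x,u-))\ge c_0D(\log(u/s))\qquad\text{for all }u\in(s,1].$$
By Lemma 16 we can fix $c_0>0$ so that this always has $\mathbb P_{\mathbf x}$-probability at least $\frac34$.

Let $a_n$ be the largest number such that
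$$\mathbb P_{\mathbf x}\big(\mathbf x\text{ is steady and }\mathfrak m(\mathbf x)\ge a_n\big)\ge\tfrac12\qquad\text{for all }\mathbf x\text{ of level }n.$$
Then $1\le a_n<\infty$. A vertex of level $n$ is *good* if it is retained, steady, and has mass at least $a_n$.

A *site* of level $n$ is an open ball $B(y,2\ell_n)$. Its *candidate* is the oldest retained vertex of level $n$ positioned in $B(y,\ell_n)$. The site is *occupied* if the candidate exists and is good. This depends only on the vertices positioned in the site, their mutual marks and their retention variables.

Whether a given retained point is the candidate depends on older points, and whether it is good depends on younger ones. With $\omega_d$ the volume of the unit ball, the Mecke formula therefore gives
$$\mathbb P(\text{a given site is occupied})\ge\tfrac12\big(1-e^{-p\omega_d/2}\big)\ge cp.\tag6$$

Now let $\mathbf x=(x,s)$ have a higher level than a good vertex $\mathbf z$. We say that $\mathbf x$ *captures* $\mathbf z$ if some $\mathbf w=(w,u)\in T(\mathbf z)$ satisfies
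$$V(\mathbf x,\mathbf w)\le\varphi\Big(\frac{u\,|x-w|^d}{c_0D(\log(u/s))}\Big).\tag7$$
This condition does not involve the degree of $\mathbf x$. If $\mathbf x$ is steady, then by monotonicity (7) produces an edge in every graph built from a set containing $\mathbf w$ and the vertices of $G(\mathbf x)$.

Write $S(\mathbf x,\mathbf z)$ for the sum over $\mathbf w\in T(\mathbf z)$ of the right-hand side of (7). Given everything except the marks in (7), capture has probability at least $1-e^{-S(\mathbf x,\mathbf z)}$.

### 5.2. Growth of the mass

**Lemma 8.** *There are constants $c_1,C_1$ with the following property. Let $h_0$ be the least integer $h\ge1$ with $pD(hL)\ge C_1$, and let $1\le K_0\le K_1\le\cdots$. Assume either that $K_m=1$ for all $m$, or that we are in the setting of Theorem 2(b) and $K_m^\delta\le a_m$ for all $m$. Then*
$$a_n\ge c_1p\sum_{\substack{h_0\le h\le n\\K_{n-h}\le2^h}}D(hL)\,e^{-\lambda hL}\,K_{n-h}\,a_{n-h}.\tag8$$

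*Proof.* Fix $\mathbf x=(x,s)$ of level $n$. For $1\le h\le n$ write $m=n-h$ and
$$R_h=(K_mD(hL))^{1/d}\ell_m.$$
By (3) and (5) we have $R_{h+1}\le R_h/2$ and $(R_h/\ell_n)^d\le K_m2^{-dh}$. Hence, for the indices $h$ in (8), the annuli $\{R_h/2\le|y-x|<R_h\}$ are disjoint subsets of $B(x,\ell_n)$. Since $(R_h/\ell_m)^d\ge C_1$, for large $C_1$ we can pack at least $cK_mD(hL)$ disjoint sites of level $m$ into the $h$th annulus.

Call such a site *successful* if it is occupied and $\mathbf x$ captures its candidate $\mathbf z$. These events are independent for different sites.

We claim that $S(\mathbf x,\mathbf z)\ge c$ for an occupied site. For $(w,u)\in T(\mathbf z)$ put $v=u/s_m>\frac12$. The argument of $\varphi$ in (7) is at most
$$\frac{v\,K_m\,D(hL)}{c_0D(hL+\log v)}.$$
If $K_m=1$, we use only the term $\mathbf w=\mathbf z$. For this term $v\le1$, so the argument is at most $2^b/c_0$, and the claim follows. In the setting of Theorem 2(b) the argument is at most $CK_mv^{1-\gamma}$, so
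$$S(\mathbf x,\mathbf z)\ge cK_m^{-\delta}\,\mathfrak m(\mathbf z)\ge c.$$

By (6), each site is therefore successful with probability at least $cp$. Choose $c_1$ small. By Chernoff's bound and (3), the probability that the $h$th annulus has fewer than $c_1pK_mD(hL)$ successful sites is at most
$$\exp(-cpD(hL))\le\exp\big(-cC_1e^{(h-h_0)L/(2b)}\big).$$
Here $c$ does not depend on $C_1$. For large $C_1$ these bounds sum to at most $\frac14$.

Thus, with probability at least $\frac12$, the vertex $\mathbf x$ is steady and every annulus has the stated number of successful sites. On this event the sets $T(\mathbf z)$ of the successful sites are disjoint, and by monotonicity they lie in $T(\mathbf x)$. Each one in the $h$th annulus contributes at least $e^{-\lambda hL}a_m$ to $\mathfrak m(\mathbf x)$. This proves (8). ∎

**Lemma 9.** *There is a constant $C$ such that $pM\ge C$ implies $\liminf_n\frac1n\log a_n>0$.*

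*Proof.* By (4) and the monotonicity of $D$, we have $\sum_{h\ge1}D(hL)e^{-\lambda hL}\ge cM$. By (3) and the definition of $h_0$, we have $p\sum_{1\le h<h_0}D(hL)\le C$. If $pM$ is large enough, it follows that
$$c_1p\sum_{h\ge h_0}D(hL)e^{-\lambda hL}>1.$$
Hence there are $h_1<\infty$ and $\eta>0$ with
$$c_1p\sum_{h=h_0}^{h_1}D(hL)e^{-\lambda hL}e^{-\eta h}\ge1.$$
The bound $a_n\ge e^{\eta(n-h_1)}$ is trivial for $n\le h_1$. It follows for all $n$ by induction from (8) with $K_m\equiv1$. ∎

For Theorem 2(b) we also use that heavier vertices can be captured from further away.

**Lemma 10.** *In the setting of Theorem 2(b) there is a constant $C_2\ge2$ such that $a_n\ge n^{2\delta+1}$ for all $n\ge C_2/p$.*

*Proof.* Here $c_1D(hL)e^{-\lambda hL}\ge c_2>0$ for all $h$. Define $\nu_0=0$ and
$$\nu_{j+1}=\nu_j+h_0+j+\big\lceil2^{1-j/\delta}/(c_2p)\big\rceil.$$
We claim that $a_n\ge2^j$ for all $n\ge\nu_j$. This holds for $j=0$.

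Assume the claim for $j$. Apply (8) with $K_m=1$ for $m<\nu_j$ and $K_m=2^{j/\delta}$ for $m\ge\nu_j$. If $n\ge\nu_{j+1}$, at least $2^{1-j/\delta}/(c_2p)$ indices $m$ satisfy $\nu_j\le m\le n-h_0-j$. Each contributes at least $c_2p\,2^{j/\delta}2^j$ to (8). Hence $a_n\ge2^{j+1}$.

We have $\nu_j\le C/p+j(h_0+j)$, and $h_0\le C\log(2/p)$ by (3). Let $n\ge C_2/p$ and $j=\lceil(2\delta+1)\log_2n\rceil$. If $C_2$ is large, then
$$\nu_j\le C/p+C(\log n)^2\le n.\qquad∎$$

### 5.3. From good vertices to the giant component

*Proof of Proposition 6.* We return to the torus. Let $N$ be the largest $n$ with $n^2/s_n\le t$. For $1\le n\le N$, partition $\mathbb T_t$ into the dyadic cubes whose side length lies in $[n^{2/d}\ell_n,2n^{2/d}\ell_n)$, and call these *$n$-boxes*.

For $n<N$, each $n$-box lies in an $(n+1)$-box, its *parent*. The side of the parent is at least twice as long, because $e^L\ge2^d$. There are at most $4e^L$ boxes of level $N$. We split every box into a left and a right half along the first coordinate.

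Let $n_0$ be large, to be fixed below, and let $n_0\le n\le N$. In each $n$-box, choose an $(n-1)$-box lying in its left half. Into the right half of this smaller box pack at least $cn^2$ disjoint sites of level $n$. These sites are isometric to Euclidean balls.

The sites of level $n$ lie in left halves of $n$-boxes, and those of level $n+1$ lie in right halves of $n$-boxes. So sites of consecutive levels are disjoint.

The *representative* of a box is the candidate of its first occupied site in some fixed order, if there is one. For $n<N$, an $n$-box is *linked* if it has a representative $\mathbf z$, its parent has a representative $\mathbf x$, and $\mathbf x$ captures $\mathbf z$. In that case $\mathbf x$ and $\mathbf z$ are connected in the retained graph.

By disjointness of the sites, the marks in (7) play no part in determining $\mathbf x$, $\mathbf z$ or $T(\mathbf z)$. By (6), an $n$-box is therefore unlinked with probability at most
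$$\varepsilon_n=2e^{-cpn^2}+e^{-S_n},$$
where $S_n$ is any deterministic lower bound for $S(\mathbf x,\mathbf z)$.

For $(w,u)\in T(\mathbf z)$ put $v=u/s_n\in(\frac12,e^{nL}]$. The argument of $\varphi$ in (7) is at most $Cn^2v/D(\log2v)$. This gives two bounds.

- In general, $D(r)=e^{(\gamma+o(1))r}$ and $\varphi(y)=y^{-\delta+o(1)}$. The right-hand side of (7) is therefore at least $e^{-o(n)}v^{-\lambda}$, uniformly in $v$. We can take $S_n=e^{-o(n)}a_n$, which grows exponentially by Lemma 9.
- In the setting of Theorem 2(b) we can take $S_n=cn^{-2\delta}a_n$. Lemma 10 then gives $\varepsilon_n\le3e^{-cn}$ for $n\ge C_2/p$.

In both cases we can fix $n_0$, independent of $t$, with $\sum_{n\ge n_0}\varepsilon_n\le\frac14$. In the second case we can take $n_0\le C/p$.

Let $F_n$ be the proportion of $n$-boxes that are unlinked, so that $\mathbb EF_n\le\varepsilon_n$. It is an average of independent $[0,1]$-valued variables, one for each $(n+1)$-box. Hence $\mathbb E(F_n-\varepsilon_n)^+$ is at most $\varepsilon_n$, and it tends to zero as $t\to\infty$ for fixed $n$. By dominated convergence,
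$$\mathbb P\Big(\sum_{n_0\le n<N}F_n\le\tfrac12\Big)\to1.$$

On this event, at least half of the $n_0$-boxes are linked together with all their ancestors of level less than $N$. Their representatives are distinct, and each is connected to one of at most $4e^L$ representatives of level $N$. Thus
$$|\mathcal C_t|\ge c\,n_0^{-2}e^{-n_0L}\,t,$$
which proves both assertions. ∎

## 6. Proof of non-robustness

For $\mathbf x=(x,s)$ and $\mathbf y=(y,u)$ with $s<u$, define symmetric functions by
$$g(\mathbf x,\mathbf y)=\frac{u\,|x-y|^d}{D(\log(u/s))},\qquad q(\mathbf x,\mathbf y)=\psi(g(\mathbf x,\mathbf y)).$$
By (3), integrating over the position of either vertex gives, for every $a>0$,
$$\int_{\mathbb T_t}\psi\big(a\,g(\mathbf x,\mathbf y)\big)\,dy\le Ca^{-1}s^{-\bar\gamma}u^{\bar\gamma-1}.\tag9$$

### 6.1. Joint moments of the degrees

Let $\mathbf x_i=(x_i,s_i)$ be finitely many deterministic points with distinct birth times. Let $(Y_i(u))_{s_i\le u\le1}$ start from $2$ and increase by one at each Poisson point $\mathbf z=(z,u)$ with $u>s_i$ and
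$$V(\mathbf x_i,\mathbf z)\le\varphi_i(z,u):=\varphi\Big(\frac{u\,|x_i-z|^d}{f(Y_i(u-))}\Big).$$
All these processes are driven by the same Poisson process. They do not use the marks between the points $\mathbf x_i$. Put
$$D_i(u)=D(\log(u/s_i)),\qquad W_i=1\vee\sup_{s_i\le u\le1}\frac{f(Y_i(u))}{D_i(u)}.$$

**Lemma 11 (Decoupling).** *There are constants $A\ge1$ and $C$ such that, for all $t$ and $n$ and all $\mathbf x_1,\dots,\mathbf x_n$ with $g(\mathbf x_i,\mathbf x_j)>A$ for $i\ne j$,*
$$\mathbb E\prod_{i=1}^nW_i^{4\bar\delta}\le C^n.$$

*Proof.* **First step: reduction to martingales.** Write $f_i=f(Y_i(u-))$ and
$$X_i(u)=\Phi(Y_i(u))-\log(u/s_i),\qquad X_*=2b(1+\log(Ab)).$$
Call $i$ *active* at time $u>s_i$ if $X_i(u-)\ge X_*$. By (2) and (3), an active index satisfies
$$f_i\ge b^{-1}D\big(\log(u/s_i)+X_*\big)\ge AD_i(u)\ge1.\tag{10}$$

The process $X_i$ starts at $\Phi(2)\le X_*$ and has drift $-1/u$. It makes jumps of size $1/f_i\le b$ at rate $\int\varphi_i\,dz\le f_i/u$. Let $N_i$ be the compensated sum of its jumps at active times, and let $N_i^*=\sup_u|N_i(u)|$. On any interval of active times, the increment of $X_i$ is at most that of $N_i$.

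Suppose $X_i(u)>X_*$, and let $u'$ be the supremum of the earlier times at which $X_i\le X_*$. Then $X_i(u')\le X_*+b$, and $i$ is active on $(u',u]$. Hence
$$\sup_uX_i(u)\le X_*+b+2N_i^*.$$
Since $f(Y_i(u))\le bD(\log(u/s_i)+X_i(u))$, (3) gives $W_i\le be^{b(X_*+b)}e^{2bN_i^*}$. With $\theta=8b\bar\delta+1$, it therefore suffices to find $A$ such that
$$\mathbb E\exp\Big((\theta-1)\sum_iN_i^*\Big)\le C^n.\tag{11}$$

**Second step: an exponential moment.** Let $\sigma_i(u)\in\{-1,0,1\}$ be predictable, and put
$$\Sigma(u)=\theta\sum_i\int_0^u\sigma_i\,dN_i.$$
We show that $\mathbb Ee^{\Sigma(1)}\le C^n$.

Let $\Delta$ be the jump of $\Sigma$ that a new point at $(z,u)$ would cause, and let $\mathbf E$ average over the marks of that point. By the exponential formula for compensated Poisson integrals, $\exp(\Sigma(u)-\int_0^u\Gamma(v)\,dv)$ is a nonnegative local martingale, where
$$\Gamma(u)=\int_{\mathbb T_t}\mathbf E\big[e^\Delta-1-\Delta\big]\,dz.$$

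Fix $u$. In the rest of this step, sums over $i$ run over the indices active at time $u$. We have $|\Delta|\le\theta\sum_i\xi_i/f_i$, where the $\xi_i$ are independent Bernoulli variables with parameters $\varphi_i$. Put
$$F=\sum_i\varphi_i\,(e^{\theta/f_i}-1)\le e^\theta\sum_i\frac{\varphi_i}{f_i}.$$
Use the inequalities $e^y-1-y\le e^{|y|}-1-|y|$ and $\mathbf E\exp(\theta\sum_i\xi_i/f_i)\le e^F$, together with $f_i\ge1$. They give
$$\mathbf E\big[e^\Delta-1-\Delta\big]\le(e^F-1-F)+e^\theta\sum_i\frac{\varphi_i}{f_i^2}.\tag{12}$$
By (10), the integral over $z$ of the last term is at most $e^\theta\sum_i(uD_i(u))^{-1}$.

For the first term we use the separation of the points. Set
$$R_i=\Big(\frac{f_i}u\Big)^{1/d},\qquad\rho_i=\frac12\Big(\frac{AD_i(u)}{C_0u}\Big)^{1/d}.$$
Then $\rho_i\le R_i$ by (10). If $s_i<s_j<u$, then $\rho_j\le\rho_i$, and (3) gives
$$(2\rho_i)^d\le\frac{A\,D(\log(s_j/s_i))}{s_j}<|x_i-x_j|^d.$$
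So Lemma 17 applies. Since $\varphi_i/f_i=u^{-1}R_i^{-d}\varphi(|z-x_i|^d/R_i^d)$, it yields, for every integer $k\ge2$,
$$\int F^k\,dz\le\Big(\frac{Ck}u\Big)^k\sum_i\rho_i^{d(1-k)}\le(C_3k)^kA^{1-k}\sum_i\frac1{uD_i(u)}.$$
The constant $C_3\ge1$ does not depend on $A$, and we now fix $A=2eC_3$. Since $k^k/k!\le e^k$, summing the exponential series in (12) gives
$$\Gamma(u)\le C\sum_i\frac1{uD_i(u)}.$$
By (3), it follows that $\int_0^1\Gamma(u)\,du\le Cn\int_0^\infty D(r)^{-1}dr\le Cn$. Hence $\mathbb Ee^{\Sigma(1)}\le C^n$.

**Third step: the suprema.** Fix integers $k_i\ge0$ and signs $\epsilon_i\in\{-1,1\}$. Let $\sigma_i=\epsilon_i$ up to and including the first time at which $\epsilon_iN_i\ge k_i-1$, and let $\sigma_i=0$ afterwards.

If $\lceil N_i^*\rceil=k_i$ for all $i$, then for some choice of signs all these times are at most one. In that case $\Sigma(1)\ge\theta\sum_i(k_i-1)$. Markov's inequality and a sum over the $2^n$ choices of signs give
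$$\mathbb P\big(\lceil N_i^*\rceil=k_i\text{ for all }i\big)\le C^ne^{-\theta\sum_ik_i}.$$
Multiplying by $e^{(\theta-1)\sum_ik_i}$ and summing over the $k_i$ proves (11). ∎

### 6.2. Chordless sequences

Let $H$ be the graph obtained from the completed graph $G^t$ by adding an edge between any two vertices with $g\le A$. A sequence $(\mathbf x_0,\dots,\mathbf x_n)$ of distinct vertices is

- *chordless* if $\mathbf x_i$ and $\mathbf x_j$ are not adjacent in $H$ whenever $|i-j|\ge2$;
- *separated* if $g(\mathbf x_i,\mathbf x_j)>A$ whenever $|i-j|\ge2$.

Chordless sequences are separated. Shortest paths in induced subgraphs of $H$ are chordless, and so are their subsequences.

**Proposition 12.** *For $n\ge1$ and $J\subset\{1,\dots,n\}$, let $E_J$ be the event that $(\mathbf x_0,\dots,\mathbf x_n)$ is chordless and that $\mathbf x_{i-1},\mathbf x_i$ are adjacent in $H$ for all $i\in J$. Then*
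$$\mathbb P_{\mathbf x_0,\dots,\mathbf x_n}(E_J)\le C^n\,\mathbf 1\{\text{the sequence is separated}\}\prod_{i\in J}q(\mathbf x_{i-1},\mathbf x_i).$$

*Proof.* We may assume that the sequence is separated. On $E_J$, each $\mathbf x_i$ has at most two neighbours in the sequence. Let $Z_i'(u)$ count its younger Poisson neighbours born by time $u$. Induction over the birth times of the Poisson points gives, on $E_J$,
$$Z(\mathbf x_i,u)\le Z_i'(u)+2\le Y_i(u).$$

Consider a required edge with older endpoint $\mathbf x_i$ and younger endpoint $\mathbf x_j$. If $g(\mathbf x_i,\mathbf x_j)\le A$, we drop the requirement and use $1\le A^{\bar\delta}q(\mathbf x_i,\mathbf x_j)$. Otherwise the edge belongs to $G^t$, so
$$V(\mathbf x_i,\mathbf x_j)\le\varphi\big(g(\mathbf x_i,\mathbf x_j)/W_i\big)\le CW_i^{\bar\delta}\,q(\mathbf x_i,\mathbf x_j).$$
These marks are independent of each other and of $(W_0,\dots,W_n)$. Each vertex is the older endpoint of at most two required edges. Hence
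$$\mathbb P_{\mathbf x_0,\dots,\mathbf x_n}(E_J)\le C^n\prod_{i\in J}q(\mathbf x_{i-1},\mathbf x_i)\ \mathbb E\prod_{i=0}^nW_i^{2\bar\delta}.$$
Split the last product into even and odd indices by the Cauchy–Schwarz inequality. Lemma 11 applies to both families. ∎

### 6.3. Summation over paths

The *weight* of a sequence is $\prod_iq(\mathbf x_{i-1},\mathbf x_i)$ if it is separated, and zero otherwise. If a sequence is cut at some of its vertices, its weight is at most the product of the weights of the pieces.

Let $Q_k(\mathbf x,\mathbf y)$ be the integral of the weight of $(\mathbf x,\mathbf z_1,\dots,\mathbf z_{k-1},\mathbf y)$ over all $\mathbf z_1,\dots,\mathbf z_{k-1}$ younger than both $\mathbf x$ and $\mathbf y$. In particular $Q_1=q$. The next lemma adapts the contraction argument of [6] to the function $D$.

**Lemma 13.** *Let $\kappa\ge0$, and suppose that the younger of $\mathbf x,\mathbf y$ is born at time $u\ge\varepsilon$. Then*
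$$Q_k(\mathbf x,\mathbf y)\le\big(C\Lambda(\kappa,\varepsilon)\big)^{k-1}u^{-k\kappa/2}\,q(\mathbf x,\mathbf y).$$

*Proof.* The case $k=1$ is trivial. For $k\ge2$ we may assume $g(\mathbf x,\mathbf y)>1$, since otherwise $Q_k=0$.

Let $\mathbf x=(x,s)$, $\mathbf y=(y,u)$ and $\mathbf z=(z,v)$ with $s<u<v$. Put $a=D(\log(v/s))/v$ and $a'=D(\log(v/u))/v\le a$. One of $|z-x|$ and $|z-y|$ is at least $|x-y|/2$. Bounding the corresponding factor by its power tail and integrating the other gives
$$\int q(\mathbf x,\mathbf z)q(\mathbf z,\mathbf y)\,dz\le C\,\frac{a^{\bar\delta}a'+(a')^{\bar\delta}a}{|x-y|^{d\bar\delta}}\le Ca'\Big(\frac a{|x-y|^d}\Big)^{\bar\delta}.$$
By (3) we have $a/|x-y|^d\le C_0(v/u)^{\bar\gamma-1}/g(\mathbf x,\mathbf y)$. Therefore
$$\int_u^1\Big(\frac vu\Big)^{-\kappa}\int q(\mathbf x,\mathbf z)q(\mathbf z,\mathbf y)\,dz\,dv\le C_4\Lambda(\kappa,\varepsilon)\,q(\mathbf x,\mathbf y).\tag{13}$$

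Cutting at the oldest interior vertex gives
$$Q_k(\mathbf x,\mathbf y)\le\sum_{j=1}^{k-1}\int_u^1\!\!\int Q_j(\mathbf x,\mathbf z)\,Q_{k-j}(\mathbf z,\mathbf y)\,dz\,dv.$$
For $k\ge2$ we have $v^{-k\kappa/2}\le u^{-k\kappa/2}(v/u)^{-\kappa}$. Induction using (13) now shows
$$Q_k\le\mathrm{Cat}_{k-1}\big(C_4\Lambda(\kappa,\varepsilon)\big)^{k-1}u^{-k\kappa/2}\,q.$$
The Catalan numbers satisfy $\mathrm{Cat}_{k-1}\le4^{k-1}$. ∎

A *record* of a path is a vertex older than all its predecessors. The first vertex counts as a record. The vertices between two consecutive records are younger than both.

*Proof of Proposition 7.* Put $\alpha=(1-\bar\gamma)/2$. Add a retained root $\mathbf x_0=(0,U)$ with $U$ uniform on $(0,1]$. Retention is independent of $H$. By Proposition 12, the expected number of retained chordless paths with $n$ edges starting at $\mathbf x_0$ is at most $(Cp)^n$ times the integral of the weight. The same holds with any restriction on the birth times.

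If the constant $c$ in the hypothesis is small, Lemma 13 with $\kappa=0$ gives $\sum_{k\ge1}(Cp)^kQ_k\le C'pq$ whenever the younger endpoint is born after time $\varepsilon$. By (9), decreasing $c$ again, the integral of this sum over the position of one endpoint is at most
$$\chi(s,u):=\tfrac\alpha2\,s^{-\bar\gamma}u^{\bar\gamma-1},$$
where $s<u$ are the two birth times. Direct integration gives
$$\int_0^u\chi(s,u)s^{-\alpha}\,ds=\tfrac12u^{-\alpha},\qquad\int_s^1\chi(s,u)u^{-1}\,du\le\tfrac12s^{-1}.\tag{14}$$

*Paths reaching an old vertex.* Suppose $U\ge\varepsilon$ and the retained component of $\mathbf x_0$ in $H$ contains a vertex born before $\varepsilon$. Take a shortest retained path to the set of such vertices, and cut it at its records. Their birth times satisfy $u_0>\dots>u_{m-1}\ge\varepsilon>u_m$ for some $m\ge1$.

Bound $\mathbf 1\{u_m<\varepsilon\}$ by $(\varepsilon/u_m)^\alpha$ and use the first part of (14). The probability that the component contains a vertex born before $\varepsilon$ is then at most
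$$\varepsilon+\varepsilon^\alpha\sum_{m\ge1}2^{-m}\int_0^1u^{-\alpha}\,du\le3\varepsilon^\alpha.$$

*Paths avoiding old vertices.* Otherwise, every vertex of the component is the endpoint of a retained chordless path from $\mathbf x_0$ whose birth times are all at least $\varepsilon$. Cut such a path at its records and at the records of its reversal. The birth times of the cut vertices decrease $m\ge0$ times, to a value $s\ge\varepsilon$, and then increase $m'\ge0$ times.

Insert the factor $u^{-1}\ge1$ at the last vertex, and apply the second part of (14) $m'$ times. Then use $s^{-1}\le\varepsilon^{-1}s^{-\alpha}$, and apply the first part $m$ times. The expected number of these paths is at most
$$\varepsilon^{-1}\sum_{m,m'\ge0}2^{-m-m'}\int_0^1u^{-\alpha}\,du\le\frac8\varepsilon.$$

Hence the component of $\mathbf x_0$ has more than $\sqrt t$ vertices with probability at most $3\varepsilon^\alpha+8/(\varepsilon\sqrt t)$. Since $G^t\subset H$, the Mecke formula gives
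$$\mathbb E|\mathcal C_t|\le\sqrt t+t\Big(3\varepsilon^\alpha+\frac8{\varepsilon\sqrt t}\Big).\qquad∎$$

## 7. Proof of the lower bound on distances

We combine Proposition 12 with a truncated first moment argument, following the approach of [4, 5].

Let $\gamma>\gamma_c$ and $\mu>\gamma/\lambda$. Choose $\bar\gamma,\bar\delta$ with $\bar\gamma/\bar\lambda<\mu$, and then choose $\kappa$ with
$$0<\bar\gamma-\bar\lambda<\kappa<\bar\lambda(\mu-1).$$
In this section constants may also depend on $\mu$ and $\kappa$. By (3), $\Lambda(\kappa,0)<\infty$. Put $e_1=0$ and $e_k=k\kappa/(2\bar\delta)$ for $k\ge2$. With $u$ the younger birth time, Lemma 13 gives
$$Q_k\le C^ku^{-\bar\delta e_k}\,q\qquad(k\ge1).\tag{15}$$
With $\zeta=\kappa/(\bar\lambda(\mu-1))<1$, Bernoulli's inequality gives
$$e_k\le\zeta(1-\bar\gamma)(\mu^{k/2}-1)\qquad(k\ge1).\tag{16}$$

For $B\ge1$ let $B_n=B\mu^{n/2}$. Call a vertex *exceptional* if, for some $n\ge0$, it is within distance $n$ in $H$ of a vertex born before time $e^{-B_n}$.

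**Lemma 14.** *The probability that the root $(0,U)$ is exceptional tends to zero as $B\to\infty$, uniformly in $t$.*

*Proof.* Let $n$ be the least integer witnessing that the root is exceptional. The case $n=0$ has probability $e^{-B}$. If $n\ge1$, there is a chordless path $(\mathbf x_0,\dots,\mathbf x_n)$ from the root in which $\mathbf x_n$ is born before $e^{-B_n}$, while $\mathbf x_i$ is born no earlier than $e^{-B_i}$ for $i<n$.

Fix the indices $0=i_0<\dots<i_m=n$ of its records. There are at most $2^n$ choices. Let $u_j$ be the birth time of $\mathbf x_{i_j}$, and put $k_j=i_{j+1}-i_j$ and $g_j=g(\mathbf x_{i_j},\mathbf x_{i_{j+1}})$.

If $u_j^{e_{k_j}}g_j\le1$, delete the vertices between these two records and require no edge between them. The remaining sequence is chordless, so Proposition 12 applies to it. On each of the other pieces, integrate out the interior vertices using (15). In both cases the $j$th piece contributes at most $C^{k_j}\psi(u_j^{e_{k_j}}g_j)$.

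Now integrate over the positions of the records using (9). The probability of a path with the given record indices is at most
$$C^n\int_0^{e^{-B_n}}u^{-\bar\gamma}\,du\ \prod_{j=0}^{m-1}\int_{e^{-B_{i_j}}}^1u^{-1-e_{k_j}}\,du\ \le\ (CB_n)^n\exp\Big(-(1-\bar\gamma)B_n+\sum_{j=0}^{m-1}B_{i_j}e_{k_j}\Big).$$
By (16) we have $B_{i_j}e_{k_j}\le\zeta(1-\bar\gamma)(B_{i_{j+1}}-B_{i_j})$, so the sum is at most $\zeta(1-\bar\gamma)B_n$. The root is therefore exceptional with probability at most
$$e^{-B}+\sum_{n\ge1}(2CB_n)^n\,e^{-(1-\zeta)(1-\bar\gamma)B_n}.$$
Since $n\le C\log B_n$, this tends to zero as $B\to\infty$. ∎

*Proof of Theorem 3.* Fix $\eta\in(0,1)$ and let $n=\lfloor(2-\eta)\log\log t/\log\mu\rfloor$. For fixed $B$ we have $nB_n=o(\log t)$.

Two non-exceptional vertices within distance $2n$ in $H$ are joined by a chordless path of length at most $2n$ whose birth times are all at least $e^{-B_n}$. By Proposition 12 and (9), the expected number of such paths is at most
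$$t\sum_{k\le2n}(Ce^{B_n})^k=t^{1+o(1)}.$$

By Lemma 14, the expected number of exceptional vertices is an arbitrarily small multiple of $t$ when $B$ is large. Hence the number of pairs within distance $2n$ in $H$ is $o(t^2)$ in probability, and the same follows for $G^t$. It remains to take $\eta$ small and $\mu$ close to $\gamma/\lambda$. ∎

## 8. Appendix: Auxiliary lemmas

**Lemma 15.** *The bounds (3) and (4) hold, and $\frac1r\log D(r)\to\gamma$. If $f(k)=\gamma k+\beta$, then $D(r)\asymp e^{\gamma r}$, uniformly in $\gamma\in[\frac12,1)$ for fixed $\beta$.*

*Proof.* We have $D(0)=1$ and $D'=f(\lfloor D\rfloor-1)$ almost everywhere. By (2),
$$\frac D{2b}\le D'\le\min\{bD,\ \bar\gamma D+b\}.$$
The lower bound gives $\int_0^\infty D(r)^{-1}dr\le2b$, and integrating $D'/D$ then gives (3). Moreover $D'/D\to\gamma$.

Let $I=\int_0^\infty e^{-\lambda\Phi(z)}dz=\int_0^\infty D'(r)e^{-\lambda r}dr$. Then $I\le M\le1+I$. Since $D'\asymp D$, and since the integral in (4) is at least $1/\delta$, (4) follows.

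For affine $f$ we have $\Phi(z)=\gamma^{-1}\log(1+z)+O(1)$, with the stated uniformity. ∎

**Lemma 16.** *If $c_0>0$ is small enough, then $\mathbb P_{\mathbf x}(\mathbf x\text{ is steady})\ge\frac34$ for every vertex $\mathbf x$ of every level.*

*Proof.* Let $Y(r)$ be the indegree of $\mathbf x=(x,s)$ in $G(\mathbf x)$ at time $se^r$, for $0\le r\le\log(1/s)$. This is a birth process. Its rate in state $k$ is $f(k)(1-\epsilon_r(k))$, where
$$0\le\epsilon_r(k)\le\int_{|y|^d\ge e^r/(2f(k))}\varphi(|y|^d)\,dy\le C\big(f(k)e^{-r}\big)^\xi,\qquad\xi=\min\Big\{1,\frac{\delta-1}2\Big\}.$$
Consequently
$$\Phi(Y(r))=r-\int_0^r\epsilon_v(Y(v))\,dv+N(r),$$
where $N$ is a martingale with $\mathbb EN(r)^2\le\sum_kf(k)^{-2}\le2b^2$.

Gronwall's inequality applied to $\mathbb E[\bar\gamma Y(r)+b]$ gives $\mathbb Ef(Y(r))\le be^{\bar\gamma r}$. By Jensen's inequality, the integral term has expectation at most $C\int_0^\infty e^{-\xi(1-\bar\gamma)v}dv\le C$.

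By the inequalities of Markov and Doob, with probability at least $\frac34$ we have $\Phi(Y(r))\ge r-C$ for all $r$. On this event, (2) and (3) give
$$f(Y(r))\ge b^{-1}D(\Phi(Y(r)))\ge b^{-1}e^{-bC}D(r).$$
Since $D$ is continuous, the same bound holds for left limits. ∎

The last lemma is a variant of a classical duality argument in harmonic analysis, see Bojarski [1]. We use the maximal inequality in the following form [15, Chapter I, §1]. If $k\ge2$ and $k'=k/(k-1)$, the centred Hardy–Littlewood maximal function $h^*$ of $h\in L^{k'}(\mathbb R^d)$ satisfies $\|h^*\|_{k'}\le C_d\,k\,\|h\|_{k'}$.

**Lemma 17.** *Let $x_1,\dots,x_n\in\mathbb T_t$ and $0<\rho_i\le R_i$, with $|x_i-x_j|\ge\rho_i+\rho_j$ for $i\ne j$. For every integer $k\ge2$,*
$$\int_{\mathbb T_t}\Big(\sum_iR_i^{-d}\,\varphi\big(|z-x_i|^d/R_i^d\big)\Big)^k\,dz\le(Ck)^k\sum_i\rho_i^{d(1-k)}.$$

*Proof.* Represent the torus by a cube in $\mathbb R^d$. Euclidean distances are at least torus distances. Also, the sum in the integrand is bounded by the sum of $3^d$ translates of its Euclidean version. It therefore suffices to prove the bound in $\mathbb R^d$, where the open balls $B_i=B(x_i,\rho_i)$ are disjoint.

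Write $\phi_i$ for the $i$th summand. Let $h\ge0$ with $\|h\|_{k'}=1$, and let $y\in B_i$. Split space into the ball $B(x_i,R_i)$ and the dyadic shells around it. Since $B(x_i,2^jR_i)\subset B(y,2^{j+1}R_i)$ for $j\ge0$,
$$\int\phi_ih\le C\Big(1+\sum_{j\ge0}2^{jd}\varphi(2^{jd})\Big)h^*(y)\le Ch^*(y).$$
Average over $y\in B_i$ and sum over $i$. Hölder's inequality and the maximal inequality give
$$\int h\sum_i\phi_i\le C\int h^*\sum_i\rho_i^{-d}\mathbf 1_{B_i}\le Ck\,\Big\|\sum_i\rho_i^{-d}\mathbf 1_{B_i}\Big\|_k.$$
By disjointness, the $k$th power of the last norm is $\omega_d\sum_i\rho_i^{d(1-k)}$. Taking the supremum over $h$ completes the proof. ∎

## References

For robustness of non-spatial preferential attachment networks see [2, 3].

[1] B. Bojarski. Remarks on Sobolev imbedding inequalities. In *Complex Analysis, Joensuu 1987*, Lecture Notes in Math. 1351, Springer, 1988.

[2] B. Bollobás and O. Riordan. Robustness and vulnerability of scale-free random graphs. *Internet Math.* 1 (2003).

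[3] S. Dereich and P. Mörters. Random networks with sublinear preferential attachment: the giant component. *Ann. Probab.* 41 (2013).

[4] S. Dereich, C. Mönch and P. Mörters. Typical distances in ultrasmall random networks. *Adv. Appl. Probab.* 44 (2012).

[5] P. Gracar, A. Grauer and P. Mörters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. *Comm. Math. Phys.* 395 (2022). arXiv:2108.11252.

[6] P. Gracar, L. Lüchtrath and P. Mörters. Percolation phase transition in weight-dependent random connection models. *Adv. Appl. Probab.* 53 (2021). arXiv:2003.04040.

[7] P. Gracar and C. Mönch. Spatial preferential attachment models: robustness revisited. arXiv:2610.29853 (2026).

[8] C. Hirsch and C. Mönch. Distances and large deviations in the spatial preferential attachment model. *Bernoulli* 26 (2020). arXiv:1809.09956.

[9] E. Jacob and P. Mörters. Spatial preferential attachment networks: power laws and clustering coefficients. *Ann. Appl. Probab.* 25 (2015).

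[10] E. Jacob and P. Mörters. Robustness of scale-free spatial networks. *Ann. Probab.* 45 (2017), 1680–1722. arXiv:1504.00618.

[11] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[12] P. Mörters and N. Schleicher. The largest subcritical component in inhomogeneous random graphs of preferential attachment type. arXiv:2503.05469 (2025).

[13] R. Ray. Stochastic processes on preferential attachment models. arXiv:2411.14111 (2024).

[14] O. Riordan. The small giant component in scale-free random graphs. *Combin. Probab. Comput.* 14 (2005).

[15] E. M. Stein. *Singular Integrals and Differentiability Properties of Functions.* Princeton University Press, 1970.
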